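\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\par\noindent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal decompositions into John domains]{On decompositions into John domains with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Friedrich partitions every bounded, simply connected planar $C^1$-domain into $\varrho(\theta)$-John domains while increasing the total perimeter by a factor of at most $1+\theta$. We prove that the best constant satisfies $\varrho(\theta)/\theta\to\frac12$ as $\theta\to0$. For domains with $m$ boundary components we show that it is comparable to $\min\{1,(\theta+\theta^2)/m\}$ for all $\theta$ and $m$. In dimension $n\ge3$ the statement fails for smooth topological balls. We prove a version with the optimal order $\varrho\sim\theta$ for bounded Gromov hyperbolic domains, in particular for quasiconformal balls, without regularity of the boundary.
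\end{abstract}

\maketitle

\section{Introduction}

Many estimates in Sobolev spaces, among them the inequalities of Poincar\'e and Korn, hold on John domains with constants which, after scaling, depend only on the John constant (see \cite{ADM,Bo}). When the domain varies, this constant may degenerate. One can try to restore it by cutting the domain into pieces, and the question is how much new boundary this requires.

Jones \cite{J} decomposed every simply connected planar domain with boundary of finite length into countably many uniformly Lipschitz pieces, whose total perimeter is at most a fixed multiple of the original one. Bishop \cite{Bi} gave a construction based on the medial axis, and Krandel \cite{Kr} obtained versions in higher dimensions under flatness assumptions. Friedrich \cite[Theorem 1.1]{F} showed that for John pieces the multiple can be arbitrarily close to one: for $\theta>0$ there is $\varrho>0$ such that every bounded, simply connected $\Omega\subset\R^2$ with $C^1$-boundary has a finite partition into $\varrho$-John domains $\Omega_j$ with Lipschitz boundary and
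\begin{equation}\label{eq:main}
\sum\nolimits_j\Hm^1(\partial\Omega_j)\le(1+\theta)\Hm^1(\partial\Omega).
\end{equation}
The dependence of $\varrho$ on $\theta$ is not quantified there, and the method is planar. Domains with holes are treated in \cite[Theorem 6.4]{F}, up to an exceptional set and with an unspecified constant, depending on the number of holes, in place of $1+\theta$.

In this article we determine the dependence on $\theta$ and on the topology. Let $\varrho_*(\theta,m)$ be the supremum of all $\varrho$ such that every bounded planar $C^1$-domain with at most $m$ boundary components has a finite partition into $\varrho$-John domains with Lipschitz boundary satisfying \eqref{eq:main}. The John constant is normalized as in \cite{F}, whose main theorem thus says that $\varrho_*(\theta,1)>0$. Our main result is the following.

\begin{theorem}\label{th:main}
There are universal constants $c,C>0$ such that
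\begin{equation}\label{eq:sharp}
\frac\theta2-C\theta^{5/4}\le\varrho_*(\theta,1)\le\frac\theta2+C\theta^2\qquad\text{for }0<\theta\le1,
\end{equation}
and, for all $\theta>0$ and $m\ge1$,
\begin{equation}\label{eq:holes}
c\min\Big\{1,\frac{\theta+\theta^2}m\Big\}\le\varrho_*(\theta,m)\le C\min\Big\{1,\frac{\theta+\theta^2}m\Big\}.
\end{equation}
\end{theorem}

The upper bounds remain valid for countable partitions into arbitrary John domains. We do not determine the order of the remainder in \eqref{eq:sharp}. The regularity of $\partial\Omega$ serves only to make the partition finite and Lipschitz:

\begin{theorem}\label{th:rough}
For $\theta>0$ below a universal threshold, every Jordan domain with rectifiable boundary has an at most countable partition into $(\frac\theta2-C\theta^{5/4})$-John domains satisfying \eqref{eq:main}.
\end{theorem}

For $n\ge3$ the analogue of Friedrich's theorem is false for smooth domains diffeomorphic to a ball, however large $\theta$ is (Example \ref{ex:needle}). It becomes true if simple connectivity is replaced by a conformal condition. A domain is called \emph{$\delta$-hyperbolic} if its quasihyperbolic metric $|dx|/\dist(x,\partial\Omega)$ is Gromov $\delta$-hyperbolic. Bounded simply connected planar domains have this property with a universal $\delta$. Quasiconformal images of balls, and of uniform domains, have it quantitatively (see \cite{BHK}).

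\begin{theorem}\label{th:high}
Let $n\ge2$ and $\delta>0$. There is $c=c(n,\delta)>0$ such that for $0<\theta\le1$ every bounded $\delta$-hyperbolic domain $\Omega\subset\R^n$ with $\Hm^{n-1}(\partial\Omega)<\infty$ has a partition, locally finite in $\Omega$, into $c\theta$-John domains with
\begin{equation}\label{eq:high}
\sum\nolimits_j\Hm^{n-1}(\partial\Omega_j\cap\Omega)\le\theta\,\Hm^{n-1}(\partial\Omega).
\end{equation}
If $\partial\Omega$ is Lipschitz, then also $\sum_j\Hm^{n-1}(\partial\Omega_j)\le(1+\theta)\Hm^{n-1}(\partial\Omega)$.
\end{theorem}

The linear order is again optimal (Example \ref{ex:cyl}).

In the plane we follow Bishop \cite{Bi} in working with the medial axis. We show that an arc in a branch of the medial axis is, up to a small error, at most half as long as the surrounding boundary. Thus, where the John condition first fails, a cut of length $2R$ removes boundary of length about $2R/\varrho$, which explains the constant $\frac12$. A straight cut, however, may narrow other passages in the removed piece by a fixed factor. We therefore bend the cut and pay for the additional length with the boundary behind those passages. In higher dimensions we replace the medial axis by a spanning tree of Whitney cubes whose subtrees all have controlled relative perimeter. This is in the spirit of dyadic cubes with small boundaries \cite{Ch}. Whitney cubes and separation were used to decompose hyperbolic domains, for a different purpose, in \cite{KRZ}.

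The paper is organized as follows. Section \ref{sec:pre} contains the definitions and all counterexamples. In Section \ref{sec:branch} we select the place of a cut, and in Section \ref{sec:cut} we construct the cut and iterate. Theorems \ref{th:main} and \ref{th:rough} are proved in Section \ref{sec:proof}. Section \ref{sec:high}, which is independent of Sections \ref{sec:branch}--\ref{sec:proof}, gives the proof of Theorem \ref{th:high}.

\section{Preliminaries}\label{sec:pre}

\subsection{John domains}
We write $d_\Omega(x)=\dist(x,\R^n\setminus\Omega)$. Balls are open and curves are parametrized by arc length. A \emph{partition} of $\Omega$ is an at most countable family of disjoint subdomains covering $\Omega$ up to a null set.

\begin{definition}
A curve $\gamma:[0,l]\to\Omega$ is a \emph{$\varrho$-curve} if $d_\Omega(\gamma(t))\ge\varrho t$ for all $t$. A bounded domain $\Omega$ is a \emph{$\varrho$-John domain} with center $p\in\Omega$ if from every $x\in\Omega$ there is a $\varrho$-curve to $p$.
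\end{definition}

Necessarily $\varrho\le1$ and $\diam\Omega\le2d_\Omega(p)/\varrho$.

\subsection{Examples}\label{sec:ex}
Let $\Omega\subset\R^2$ be bounded and smooth, and let $(\Omega_j)$ be a partition into $\varrho$-John domains satisfying \eqref{eq:main}. As $|D\chi_\Omega|\le\sum_j|D\chi_{\Omega_j}|$, we have $\Hm^1(\partial\Omega)\le\sum_j\Hm^1(\partial\Omega_j\cap\partial\Omega)$. Hence
\begin{equation}\label{eq:added}
\sum\nolimits_j\Hm^1(\partial\Omega_j\cap\Omega)\le\theta\Hm^1(\partial\Omega).
\end{equation}
Suppose $S\subset\Omega$ is relatively closed and $d_\Omega\le\eta$ on $S$. A $\varrho$-curve starting at distance greater than $\eta/\varrho$ from $S$ cannot meet $S$. So two such points in different components of $\Omega\setminus S$ never belong to the same $\Omega_j$. Assume that every horizontal segment of $[s_1,s_2]\times J\subset\Omega$ has two such points as its endpoints. Then almost every one of these segments meets two different pieces, and hence both of their boundaries. By projection,
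\begin{equation}\label{eq:cross}
\sum\nolimits_j\Hm^1\big(\partial\Omega_j\cap((s_1,s_2)\times J)\big)\ge2|J|.
\end{equation}

\begin{example}
Attach to $(-2/\varrho,0)\times(0,3N)$ the teeth $[0,\varrho^{-1}+4)\times J_i$, where $J_i=(3i-\frac52,3i-\frac12)$ and $1\le i\le N$, and round the corners slightly. The perimeter is at most $N(2/\varrho+C)+C/\varrho$. We apply \eqref{eq:cross} with $S=\{1\}\times J_i$, $\eta=1$ and $[s_1,s_2]=[-\varrho^{-1},\varrho^{-1}+2]$. The left side of \eqref{eq:added} is thus at least $4N$. Letting $N\to\infty$ gives $2\varrho\le\theta(1+C\varrho)$, which implies the upper bound in \eqref{eq:sharp}.
\end{example}

\begin{example}
Let $0<h\le1$ and $k\in\mathbb N$ satisfy $hk^2\le m\varrho/4$. In the rectangle $(0,1)\times(0,h)$, with slightly rounded corners, divide each segment $\{\frac i{k+1}\}\times(0,h)$, $1\le i\le k$, into equal parts by $\lfloor(m-1)/k\rfloor$ points. Remove very small closed discs around these points. The resulting domain has at most $m$ boundary components and perimeter at most $5$. On the segments we have $d_\Omega\le\eta:=hk/(2m)$, and $\eta/\varrho<\frac1{4k}$. Applying \eqref{eq:cross} in strips of half width $\frac1{4k}$, we get $5\theta\ge hk$.

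Take $(h,k)=(m\varrho/4,1)$ if $m\varrho\le4$, and $(h,k)=(1,\lfloor\sqrt{m\varrho}/2\rfloor)$ otherwise. Then $\theta\ge c\min\{m\varrho,\sqrt{m\varrho}\}$, which gives the upper bound in \eqref{eq:holes}.
\end{example}

\begin{example}\label{ex:needle}
Let $n\ge3$. Remove from $(0,1)^n$ very thin neighborhoods of the needles $\{x'\}\times[0,1-\eta]$, $x'\in\eta\mathbb Z^{n-1}\cap(0,1)^{n-1}$, and smooth the boundary. We obtain a domain $\Omega$ diffeomorphic to a ball with $|\Omega|\ge\frac12$, $\Hm^{n-1}(\partial\Omega)\le C$ and $d_\Omega\le C\eta$, where $C=C(n)$. Every $\varrho$-John subdomain has diameter at most $C\eta/\varrho$. By the isoperimetric inequality, any partition into such domains has total boundary measure at least $c\varrho/\eta$. This tends to infinity as $\eta\to0$.
\end{example}

\begin{example}\label{ex:cyl}
The cylinders $B^{n-1}(0,1)\times(0,l)$, $l\ge1$, are uniformly quasiconformal images of the half shells $\{1<|x|<e^l,\ x_n>0\}$, which are uniform domains with constants independent of $l$. So they are $\delta(n)$-hyperbolic. Their $\varrho$-John subdomains have diameter at most $2/\varrho$, and hence almost every segment parallel to the axis meets at least $\varrho l/2$ pieces of a partition. For large $l$, \eqref{eq:high} therefore forces $\varrho\le C(n)\theta$.
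\end{example}

\subsection{Notation and the medial axis}\label{sec:not}
Until the end of Section \ref{sec:proof} we work in the plane, and $c,C>0$ are universal constants. We assume that $\varrho$ is below a small universal threshold and set
\[
\eps=\varrho^{1/4}.
\]

\begin{definition}
A bounded domain $D$ is \emph{admissible} if $\partial D$ consists of finitely many disjoint Jordan curves, each made of finitely many regular curves, real analytic up to and including their endpoints (the \emph{sides}), which meet in \emph{corners} with interior angles in $[\frac\eps2,\frac\pi2]$.
\end{definition}

Let $D$ be admissible. We disregard the trivial case of a disc. The \emph{medial axis} $M$ consists of the corners and of the centers of the maximal discs in $D$. For $y\in M$ put $r(y)=d_D(y)$ and $B_y=B(y,r(y))$. For $y\in M\cap D$ the circle $\partial B_y$ meets $\partial D$ in finitely many \emph{contact points}, none of which is a corner. They divide the circle into open arcs, the \emph{gaps}. The components of $D\setminus B_y$ are the \emph{pockets} of $y$. We use the following standard description of $M$, for which we refer to \cite{CCM}.

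\begin{itemize}
\item[(M1)] $M$ is a finite connected graph and a deformation retract of $\overline D$. The edges are $C^1$ up to their endpoints, and the corners are leaves. Interior points of edges have exactly two contact points.
\item[(M2)] The edges or half edges leaving $y\in M\cap D$ correspond bijectively to the gaps of $y$. Each leaves in the direction of the midpoint of its gap, and its contact points converge to the endpoints of the gap as $y$ is approached.
\item[(M3)] Accordingly, the components of $M\setminus\{y\}$ correspond bijectively to the pockets of $y$. If $x$ lies in the component with pocket $W$, then $\overline{B_x}\cap D\subset B_y\cup W$. If the closure of the component is a tree, then $W$ is bounded by one gap and one arc of $\partial D$.
\end{itemize}
By (M2), $r$ is $C^1$ on each closed edge. On leaving $y$ through a gap of central angle $2\psi$, its derivative is $-\cos\psi$. On leaving a corner of angle $\alpha$, its derivative is $\sin(\alpha/2)$.

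If $D$ is simply connected, we fix a maximum point of $r$ and let the \emph{core} $K$ consist of this point. Otherwise $K$ is the smallest connected subgraph of $M$ containing all cycles.

A \emph{branch at} $y\in M\cap D$ is a component $\T$ of $M\setminus\{y\}$ disjoint from $K$. Two branches are nested or disjoint, and $\T\cup\{y\}$ is a tree. The arc between two points of this tree is denoted by $[x,x']$ and its length by $d_M(x,x')$. The point $y$ has at least two gaps. (For a maximum point of $r$ this follows from the formula for the derivative.) We let $\ell(\T)$ be the length of the arc of $\partial D$ bounding the pocket of $\T$. If the gap of $\T$ has central angle $2\psi$, we define the \emph{slope} and the \emph{depth} by
\[
\lambda(\T)=\cos\psi,\qquad T(\T)=\max_{x\in\T\cup\{y\}}\big(r(x)+d_M(x,y)\big).
\]
The slope is the derivative of $r$ on arriving at $y$ from $\T$. The depth is a rooted form of the extended distance function of \cite{LCLJ}. We call $\T$ \emph{deep} if $\varrho T(\T)\ge r(y)$.

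\section{Branches of the medial axis}\label{sec:branch}

\subsection{Length estimates}
The first inequality below is the source of the constant $\frac12$.

\begin{lemma}\label{lem:length}
Let $\T$ be a branch at $y$ and let $x,x'\in\T\cup\{y\}$. Then
\begin{itemize}
\item[(i)] $2d_M(x,x')+\pi r(x)+\pi r(x')\le\ell(\T)+2\pi r(y)$,
\item[(ii)] $B_x\cap B_{x'}\subset B_v$ for all $v\in[x,x']$,
\item[(iii)] $d_M(x,x')\min_{[x,x']}r\le C\big|\bigcup_{v\in[x,x']}B_v\big|$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may assume that $x,x'$ are not corners. Let $x=y_0,\dots,y_N=x'$ be consecutive points of $[x,x']$, with $y_1,\dots,y_{N-1}$ interior to edges.

(i) The union $G$ of $B_y$ and the pocket of $\T$ is a Jordan domain with $\Hm^1(\partial G)\le\ell(\T)+2\pi r(y)$. By (M3), the two gaps of $y_1$ are crosscuts of $G$. Removing from $G$ one or the other pocket of $y_1$ gives two Jordan domains whose perimeters add up to $\Hm^1(\partial G)+2\pi r(y_1)$. The first contains $B_{y_0}\cup B_{y_1}$. The second contains $B_{y_1},\dots,B_{y_N}$ and the gaps of $y_2,\dots,y_{N-1}$. Repeating this with the second domain, we find Jordan domains $G_i\supset B_{y_{i-1}}\cup B_{y_i}$ with
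\[
\sum_{i=1}^N\Hm^1(\partial G_i)=\Hm^1(\partial G)+2\pi\sum_{i=1}^{N-1}r(y_i).
\]
The perimeter of $G_i$ is at least that of its convex hull, which is the integral of the support function over the unit circle. Using one of the two discs on each half circle, we get
\[
\Hm^1(\partial G_i)\ge2|y_i-y_{i-1}|+\pi r(y_{i-1})+\pi r(y_i).
\]
Summing and refining the subdivision gives (i).

(ii) For $v\ne x,x'$ the sets $B_x\setminus B_v$ and $B_{x'}\setminus B_v$ lie in different pockets of $v$.

(iii) For a fine subdivision, the symmetric difference of $B_{y_{i-1}}$ and $B_{y_i}$ has area at least $c|y_i-y_{i-1}|\min_{[x,x']}r$. By (ii), each point lies in at most two of these sets.
\end{proof}

In particular, every branch $\T$ at $y$ satisfies
\begin{equation}\label{eq:depth}
2T(\T)\le\ell(\T)+2\pi r(y),\qquad\text{and}\qquad r(y)\le\varrho\,\ell(\T)\ \text{ if $\T$ is deep.}
\end{equation}

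\subsection{Selection of a branch}

\begin{lemma}\label{lem:select}
Let $D$ be admissible and assume that
\begin{equation}\label{eq:star}
D\text{ is simply connected,}\quad\text{or}\quad r>\varrho\Hm^1(\partial D)\text{ on }K.
\end{equation}
If there is no deep branch, then every point of $D$ is joined to $K$ by a $\varrho$-curve of length at most $C\Hm^1(\partial D)$. Otherwise there are a branch $\T$ at a point $z$ and a branch $\T_*\subset\T$ at a point $z_*$, possibly $\T_*=\T$, such that
\begin{itemize}
\item[(a)] $|\lambda(\T)|\le\varrho$ and $\varrho T(\T_*)=r(z_*)$,
\item[(b)] every deep branch contained in $\T$ contains $\T_*$,
\item[(c)] $r$ decreases at rate at least $\varrho$ along $[z_*,z]$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose there is no deep branch. From a given point, move straight away from a nearest boundary point until $M$ is reached, and then follow $M$ to $K$. On the first part $d_D$ is at least the length covered. On the second part the length covered is at most the depth of the branch just traversed. So this is a $\varrho$-curve, and \eqref{eq:depth} bounds its length.

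Now suppose that deep branches exist. As the base point moves along an edge towards $K$, the depth grows at unit rate. Near a leaf the branches are not deep; at a corner this follows from $\sin(\eps/4)>\varrho$. If no branch at a vertex is deep, then neither are the branches based just after it. Hence every deep branch contains a minimal one, and there is at most one minimal deep branch for each edge. For a minimal deep branch $\T_*$ at $z_*$, the function $r-\varrho T$ vanishes at $z_*$ and is positive just before. Thus $\varrho T(\T_*)=r(z_*)$ and $\lambda(\T_*)\le\varrho$.

If $\lambda(\T_*)\ge-\varrho$, put $\widehat\T_*=\T_*$. Otherwise move the base point towards $K$ as long as the slope is less than $-\varrho$. The branches remain deep. The base point is not in $K$ during this motion, by the maximality of $r$ or by \eqref{eq:depth} and \eqref{eq:star}. At a vertex the slope cannot jump upwards: if the incoming and outgoing gaps have angles $2\psi$ and $2\psi'$, then $\psi'\le\pi-\psi$ and so $-\cos\psi'\le\cos\psi$. Consequently we reach a first branch $\widehat\T_*$ of slope exactly $-\varrho$.

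Choose $\T_*$ such that $\T:=\widehat\T_*$ is minimal under inclusion. Then (a) and (c) hold. Suppose $\T$ contained another minimal deep branch $\T'$. Then $\widehat\T'\supset\T$ by minimality. There is a vertex $v\in\T$ with two different branches at $v$ containing $\T_*$ and $\T'$, respectively. Both are proper subsets of $\T$, so both have slope less than $-\varrho$. Then $v$ has two gaps of angle greater than $\pi$, which is impossible. This proves (b).
\end{proof}

\section{Partition of admissible domains}\label{sec:cut}

\subsection{Construction of the cut}
Let $\T,\T_*,z,z_*$ be as in Lemma \ref{lem:select}. Put $R=r(z)$, $B=B_z$ and $\ell=\ell(\T)$. Let $\Sigma\subset\partial D$ be the arc bounding the pocket of $\T$, and let $a,b$ be its endpoints. We choose coordinates such that the gap of $\T$ lies in $\{x_1<0\}$ and
\[
a=(0,w),\quad b=(0,-w),\quad z=(\zeta,0),\qquad|\zeta|\le\varrho R,\quad w^2+\zeta^2=R^2.
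\]
By (a) and (c), $\T$ is deep, so \eqref{eq:depth} gives $\varrho\ell\ge2R(1-\pi\varrho)$. Therefore
\begin{equation}\label{eq:sigma}
\sigma:=\frac{\varrho\ell}{2R}-1+2\eps\ge\eps.
\end{equation}
This number measures how much boundary is left after paying for a straight cut. Define
\[
(\beta,s_0)=\begin{cases}\big(\arcsin\sigma,\ (\sigma-2\varrho)R\big)&\text{if }\sigma\le\frac35,\\[2pt]
\big(\frac\pi2-\eps,\ (1-\eps)R\big)&\text{if }\sigma>\frac35.\end{cases}
\]
Then $\eps\le\beta\le\frac\pi2-\eps$ and $\frac12\eps R\le s_0\le R$. Let $o=(-w\cot\beta,0)$, $R'=w/\sin\beta\le CR/\eps$ and $B'=B(o,R')$. The \emph{cut} is the circular arc
\[
\Gamma=\{o+R'e^{i\alpha}:|\alpha|<\beta\}\subset B
\]
with endpoints $a,b$. It divides $D$ into the Jordan domain $P$ bounded by $\Sigma\cup\Gamma$ and a remainder $D'$. The piece $P$ is the union of the pocket of $\T$ and the convex set $Z=B\cap B'$.

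The angles of $D'$ at $a$ and $b$ differ from $\frac\pi2-\beta$ by at most $2\varrho$. Hence $D'$ is admissible, and $P$ is a Lipschitz domain with angles less than $\pi$ at $a$ and $b$. In both cases $\beta/\sin\beta\le1+\sigma$, since $\arcsin\sigma\le\sigma/\sqrt{1-\sigma^2}$ and $\frac\pi2<\frac85$. Thus
\begin{equation}\label{eq:cost}
\Hm^1(\Gamma)\le2R(1+\sigma)=\varrho\ell+4\eps R\le(1+C\eps)\varrho\ell.
\end{equation}

\begin{lemma}\label{lem:geo}
{\rm(i)} If $q\in\Gamma$ has distance $u$ along $\Gamma$ from the nearer endpoint, then $\dist(q,\partial B)\ge c\eps u$.

{\rm(ii)} The normal segments $\{o+(R'-t)e^{i\alpha}:0<t<2s_0\}$, $|\alpha|\le\beta$, lie in $Z$. So does the disc $B(\hat z,s_0)$, where $\hat z=o+(R'-s_0,0)$.
\end{lemma}

\begin{proof}
(i) We have $|z-o|=w\cot\beta+\zeta\ge\frac12w\cot\beta$. For $q=o+R'e^{i\alpha}$ we have $q_1=R'(\cos\alpha-\cos\beta)\ge c\beta u$. Subtracting the equations of the two circles gives $R^2-|q-z|^2=2|z-o|q_1\ge c\eps Ru$.

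(ii) The segments lie in $B'$ since $s_0\le w\le R'$. The distance from $z$ to the endpoint $o+(R'-2s_0)e^{i\alpha}$ is a monotone function of $|\alpha|$. For the inclusion in $B$ it therefore suffices to consider $|\alpha|=\beta$ and $\alpha=0$. There the inner normal ray stays in $B$ for the lengths
\begin{align*}
2(w\sin\beta-\zeta\cos\beta)&\ge2R(\sin\beta-2\varrho),\\
R+w\tan\tfrac\beta2-\zeta&\ge R(1+\tan\tfrac\beta2-2\varrho),
\end{align*}
respectively. Both are at least $2s_0$. Here we use $\tan\frac\beta2\ge\frac\sigma2$ if $\sigma\le\frac35$, and $\tan\frac\beta2\ge1-\eps$ otherwise. Finally, the segment with $\alpha=0$ is a diameter of $B(\hat z,s_0)$ and lies on a diameter of each of $B$ and $B'$.
\end{proof}

\subsection{The John property of the removed piece}
We first show that discs can be moved along the cut.

\begin{lemma}\label{lem:slide}
Let $y\in P$ have a nearest point of $\partial P$ on $\overline\Gamma$. Then $d_P(y)\le R'$, and there is a curve $\gamma_y$ from $y$ to $\hat z$ of length at most $CR/\eps$ with
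\[
d_P(\gamma_y(\tau))\ge\max\{s,c\eps^2\tau\},\qquad\text{where }s=\min\{d_P(y),s_0\}.
\]
\end{lemma}

\begin{proof}
As $a,b$ are convex corners of $P$, the nearest point is $o+R'e^{i\alpha_0}$ with, say, $0\le\alpha_0<\beta$. The disc $B(y,d_P(y))$ is tangent to $\Gamma$ there, so $d_P(y)\le R'$. Put $y(\alpha)=o+(R'-s)e^{i\alpha}$. We first move straight from $y$ to $y(\alpha_0)$, keeping $d_P\ge s$. This part is trivial unless $s=s_0$.

Next, the discs $B(y(\alpha),s)$, $0\le\alpha\le\alpha_0$, lie in $P$. Indeed, for $x$ in one of them, minimize $|x-y(\alpha)|$ over $[0,\alpha_0]$. If the minimum is attained at an endpoint, then $x\in B(y(\alpha_0),s)\subset P$ or $x\in B(y(0),s)\subset B(\hat z,s_0)$. Otherwise $x$ lies on a normal segment from Lemma \ref{lem:geo}(ii).

We follow $y(\alpha)$ with decreasing $\alpha$ until $B(y(\alpha),s)\subset Z$. This inclusion holds for $\alpha=0$. If $s\le R'/4$, it also holds for $0\le\alpha\le\beta-2s/R'$, as the disc is then covered by normal segments. In either case this part has length at most $7s$.

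Finally we move straight to $\hat z$, a distance of at most $2R$. Since $Z$ is convex and contains $B(\hat z,s_0)$, after length $\tau'$ on this segment we have $d_P\ge\max\{s,s_0\tau'/(2R)\}$. The assertion follows from $s_0\ge\eps R/2$.
\end{proof}

\begin{theorem}\label{th:piece}
$P$ is a $(1-C\eps)\varrho$-John domain.
\end{theorem}

\begin{proof}
We follow the medial axis of $D$ as long as its discs avoid the cut.

\step{Step 1: Entry points}
Let $Y=\{y\in\T\cup\{z\}:B_y\cap\Gamma\ne\emptyset\}$. This set is relatively open. Since $\Gamma\subset B$, Lemma \ref{lem:length}(ii) shows that $y\in Y$ implies $[y,z]\subset Y$.

Let $y\in Y$. The set $B_y\setminus\overline{B'}$ is connected, avoids $\Gamma$ and meets $D'$. It thus lies in $D'$, and hence in $B$ by (M3). So
\begin{equation}\label{eq:Y}
B_y\subset B\cup\overline{B'}\quad\text{and}\quad r(y)\le CR/\eps\qquad\text{for }y\in Y.
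\end{equation}
If $y\in\T\setminus Y$ is not a corner, then $B_y$ meets the pocket of $\T$ and avoids $\Gamma$. Hence $d_P=r$ on $\T\setminus Y$.

For $x\in\T\setminus Y$ let the \emph{entry point} $e(x)$ be the last point of $[x,z]$ outside $Y$. Lemma \ref{lem:slide} applies to every entry point $y$. We put $T(y)=\max\{r(x)+d_M(x,y):e(x)=y\}$.

\step{Step 2: All entry points but one have small depth}
Choose $x_0$ realizing $T(\T_*)$, and set $t(y)=r(x_0)+d_M(x_0,y)$ on $[x_0,z]$. By Lemma \ref{lem:select}, we have $r\ge\varrho t$ on $[x_0,z_*]$ with equality at $z_*$, and $r\ge R$ on $[z_*,z]$. Hence
\[
\min\{r(y),\varrho t(y)\}\ge R-\varrho\,d_M(y,z)\qquad\text{on }[x_0,z].
\]
By Lemma \ref{lem:length}(iii) and \eqref{eq:Y}, the part of the arc $[x_0,z]\cap Y$ where $d_M(\cdot,z)\le R/(2\varrho)$ has length at most $CR/\eps^2$. This is less than $R/(2\varrho)$, so the same bound holds for the whole arc $[x_0,z]\cap Y$. In view of \eqref{eq:Y} and $t(z)\ge R/\varrho$, it follows that $x_0\notin Y$. The entry point $y_0=e(x_0)$ satisfies
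\begin{equation}\label{eq:y0}
\min\{r(y_0),\varrho T(y_0)\}\ge(1-C\eps^2)R.
\end{equation}

Let $y\ne y_0$ be another entry point. Then $y\notin[x_0,z]$, so by (b) no branch at $y$ is deep or contains a deep branch. In particular $\varrho T(y)\le r(y)$. We claim that
\begin{equation}\label{eq:side}
\varrho T(y)\le(1+C\eps)\min\{r(y),s_0\}.
\end{equation}
If $\sigma>\frac35$, this follows from $r(y)\le R'\le(1+C\eps)s_0$. Let $\sigma\le\frac35$. The arc between the points realizing $T(y)$ and $T(y_0)$ passes through $y$ and then $y_0$. Lemma \ref{lem:length}(i) thus gives $2T(y)+2T(y_0)\le\ell+2\pi R$. By \eqref{eq:sigma} and \eqref{eq:y0},
\[
\varrho T(y)\le(\sigma-2\eps+C\eps^2)R\le s_0.
\]

\step{Step 3: The curves}
Let $p=y_0$ if $y_0\in[x_0,z_*]$, and $p=z_*$ otherwise. The arc $[y_0,p]$ lies in $\T\setminus Y$. By (c), $d_P$ grows at rate at least $\varrho$ along it towards $p$.

Let $x\in P$. Move straight away from a nearest point of $\partial P$ to the center $x'$ of a maximal disc in $P$. Along this segment $d_P$ is at least the length covered. If the closure of this disc avoids $\overline\Gamma$, the disc is also maximal in $D$ and meets the pocket of $\T$. In that case $x'\in\T\setminus Y$.

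Suppose first that $x'\in\T\setminus Y$ and $e(x')=y_0$. Follow $[x',y_0]$ until it meets $[y_0,p]$. By (b), each branch traversed is either not deep or equal to $\T_*$, so we have a $\varrho$-curve. It remains one when continued along $[y_0,p]$ to $p$.

In all other cases we reach a point $y$ as in Lemma \ref{lem:slide} by a $\varrho$-curve whose length $t$ satisfies
\[
\varrho t\le(1+C\eps)s,\qquad s=\min\{d_P(y),s_0\}.
\]
Indeed, if the disc at $x'$ touches $\overline\Gamma$, we take $y=x'$ and use $t\le d_P(y)\le CR/\eps$. Otherwise we follow $M$ to $y=e(x')\ne y_0$ and use \eqref{eq:side}.

Now append $\gamma_y$, and then $\gamma_{y_0}$ reversed. These two curves have total length at most $CR/\eps$, and on the second one $d_P\ge(1-C\eps)s_0\ge c\eps R$ by \eqref{eq:y0}. Thus at length $\tau$ after $y$ we have $d_P\ge(1-C\eps)s$ and $d_P\ge c\eps^2\tau$. Since $\varrho=\eps^4$, this gives
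\[
\varrho(t+\tau)\le(1+C\eps)\,d_P.
\]
This inequality persists along $[y_0,p]$.
\end{proof}

\subsection{Termination}
A cut creates new boundary and may make further, smaller cuts necessary. We show that this cannot go on forever.

\begin{theorem}\label{th:finite}
Every sequence $D_0,D_1,\dots$ of admissible domains, in which $D_{i+1}$ is the remainder of a cut in $D_i$, is finite. If it ends with $D_N$, the cuts have total length at most $(1+C\eps)\varrho\,\big(\Hm^1(\partial D_0)-\Hm^1(\partial D_N)\big)$.
\end{theorem}

\begin{proof}
By \eqref{eq:cost}, a cut lowers the perimeter by at least $(1-2\varrho)\ell$. This gives the length estimate. It also shows that for any $\eta>0$ only finitely many cuts have $\ell>\eta$.

Choose $\eta$ so small that the sides of $D_0$ have curvature at most $\varrho/\eta$, and that the inner normals at any two smooth points of $\partial D_0$ within distance $\eta$ enclose an angle less than $\pi-3\varrho$. This is possible since the corner angles are at least $\eps/2$. We claim that if $\ell\le\eta$, then the removed arc $\Sigma$ contains at least three corners. As each cut creates only two corners, the theorem follows from this claim.

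The total turning of $\Sigma$, counted positively at convex corners, equals the central angle of the gap. It is thus at least $\pi-3\varrho$. Parts of $\partial D_0$ contribute at most $\varrho$ apart from their corners. Earlier cuts contribute negatively, and each corner contributes at most $\pi-\eps/2$. So $\Sigma$ has at least two corners.

Suppose it has exactly two. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be its smooth parts, in order from $a$ to $b$. By symmetry we may assume $\Lambda:=\Hm^1(\Sigma_3)\le\Hm^1(\Sigma_1)$. The normals at $a$ and $b$ enclose an angle of at least $\pi-3\varrho$. Hence $\Sigma_1$ and $\Sigma_3$ do not both lie in $\partial D_0$. Nor do they lie in the same cut, since a cut turns by at most $\pi-2\eps$. So one of them belongs to a cut that was made when the other was already part of the boundary.

Both arcs have curvature at most $\pi/\Lambda$, and they start from $a$ and $b$ in directions differing by at most $3\varrho$. We compare their points at arc length $u\le\Lambda/2$. Lemma \ref{lem:geo}(i), applied to the cut just mentioned, gives
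\[
c\eps u\le2R+3\varrho u+\pi u^2/\Lambda.
\]
The choice $u=c\eps\Lambda/(4\pi)$ yields $\Lambda\le CR/\eps^2$.

The arcs $\Sigma_1,\Sigma_2$ leave their common corner at an angle in $[\frac\eps2,\frac\pi2]$. Each of them either turns by at most $\varrho$ in total, or is a circular arc turning away from the other by less than $\pi$. Their chords therefore have lengths comparable to the arcs and enclose an angle in $[\frac\eps4,\frac{3\pi}2]$. Their other endpoints are at distance at most $2R+\Lambda$. Consequently $\ell\le C(R+\Lambda)/\eps\le CR/\eps^3$. This contradicts $\ell\ge R/\eps^4$, see \eqref{eq:depth}.
\end{proof}

\section{Proof of the planar results}\label{sec:proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{th:main}]
The upper bounds were shown in Section \ref{sec:ex}. A bounded $C^1$-domain is the image of a domain with analytic boundary under a $C^1$-diffeomorphism of $\R^2$ with bi-Lipschitz constant arbitrarily close to one. Such a map changes lengths and John constants by factors arbitrarily close to one. Moreover, all pieces below are piecewise $C^1$ with convex corners, so they remain Lipschitz. We may therefore assume that $\Omega$ is admissible. Put $L=\Hm^1(\partial\Omega)$.

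\step{Step 1: Simply connected domains}
We cut as long as the remainder has a deep branch. By Theorem \ref{th:finite} the process stops, and the last remainder is a $\varrho$-John domain by Lemma \ref{lem:select}. By Theorems \ref{th:piece} and \ref{th:finite}, we obtain finitely many $(1-C\eps)\varrho$-John domains, all of them Jordan domains, with
\[
\sum\nolimits_j\Hm^1(\partial\Omega_j)\le\big(1+2(1+C\eps)\varrho\big)L.
\]
For small $\theta$ we choose $\varrho=\frac\theta2-C'\theta^{5/4}$ with $C'$ large and obtain the lower bound in \eqref{eq:sharp}. For the remaining $\theta\le1$ this bound is trivial after enlarging $C$.

\smallskip
For \eqref{eq:holes} it suffices to construct, for every small $\varrho$, a finite partition into $c\varrho$-John domains whose cuts have total length at most $C\min\{m\varrho,\sqrt{m\varrho}\}L$. One then takes $\varrho$ to be a small multiple of $\min\{1,(\theta+\theta^2)/m\}$.

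\step{Step 2: The case $m\varrho\le\frac1{20}$}
Let $\eta=2\varrho L$. We introduce a second operation. Suppose $D$ is admissible and multiply connected, and the minimum of $r$ on $K$ is attained at $z$ with $r(z)\le\eta$. As $K$ has no leaves, $r$ has nonnegative derivative in two directions at $z$. Thus $z$ has exactly two gaps, both of angle $\pi$.

Choose $z^\pm\in K$ close to $z$, one on each side. Join the two contact points of $z^\pm$ by the circular arc which makes the angle $\frac\pi4$ with their chord and bulges away from $z$. For $z^\pm$ close enough to $z$, these two disjoint arcs have total length at most $5\eta$. The region between them lies in $B(z,2r(z))$ and is star-shaped with respect to $B(z,r(z)/3)$, so it is a $c$-John domain. We remove it as a piece.

What remains of $D$ is one admissible domain with one hole fewer, or two admissible domains which share the holes of $D$. In the latter case each has a hole, since each component of $K\setminus\{z\}$ contains a cycle. Hence the sum of $\max\{2k-1,0\}$ over the remainders decreases, where $k$ denotes the number of holes. The cuts of Section \ref{sec:cut} do not change this sum. So the second operation occurs at most $2m$ times and adds arcs of total length at most $20m\varrho L\le L$. In particular, the remainders always have total perimeter at most $2L$.

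Starting from $\Omega$, we apply the second operation whenever possible. A remainder to which it does not apply satisfies \eqref{eq:star}, and we cut it as in Section \ref{sec:cut} if it has a deep branch. By Theorem \ref{th:finite} the process stops, and all cuts together have length at most $Cm\varrho L$.

It remains to consider a final remainder $D$ which is multiply connected. It has no deep branch, and $r>\eta$ on $K$. Let $U$ be the union of the closed squares of a grid of mesh $\eta/4$ which meet $\{d_D>\eta\}$. Then $d_D\ge\eta/2=\varrho L$ on $U$, and $d_D\le\eta$ on $\partial U$. Counting squares near $\partial D$ gives $\Hm^1(\partial U)\le C(L+m\eta)\le CL$.

The core lies in one component of $U$. Any two points of this component are joined in it by a curve of length at most $CL$: follow the segment between them, and bypass each complementary component along its boundary. Appending such curves to those of Lemma \ref{lem:select} shows that $D$ is a $c\varrho$-John domain with center in $K$.

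\step{Step 3: The case $m\varrho>\frac1{20}$}
Mark one point in each hole and put $m_0=\lfloor\frac1{20\varrho}\rfloor-1\ge\frac1{40\varrho}$. Divide a square of side $L$ containing $\overline\Omega$ into $\lceil\sqrt{m\varrho}\rceil$ equal vertical strips. By at most $m/m_0$ horizontal segments, each crossing one strip, divide the strips into rectangles containing at most $m_0$ marked points each. All choices are made in general position. The segments have total length at most $C\sqrt{m\varrho}\,L$.

We insert their parts in $\Omega$ one at a time, the vertical ones first. Each is replaced by a nearby analytic crosscut, at most twice as long, which meets the boundary present at that moment orthogonally and away from corners. This divides $\Omega$ into finitely many admissible domains with at most $m_0$ holes each and total perimeter at most $C\sqrt{m\varrho}\,L$. Step 2 applies to each of them and adds cuts of length at most $C$ times its perimeter.
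\end{proof}

\subsection{Rectifiable boundaries}

\begin{proof}[Proof of Theorem \ref{th:rough}]
Let $L=\Hm^1(\partial\Omega)$. The images of concentric discs under a Riemann map are analytic Jordan domains $\Omega^k\uparrow\Omega$ with perimeter at most $L$. Partition $\Omega^k$ as in Step 1 above into Jordan domains $\Omega^k_j$ with John constant $\varrho'=\frac\theta2-C\theta^{5/4}$. Order the pieces by decreasing inradius, and append empty sets.

Along a subsequence, for every $j$, the functions $d_{\Omega^k_j}$ converge uniformly to some $d_j$, and $d_j=d_{\Omega_j}$ for $\Omega_j=\{d_j>0\}$. These sets are disjoint and contained in $\Omega$. We discard the empty ones. For the others we may assume that the John centers converge and that the constant speed parametrizations of $\partial\Omega^k_j$ converge uniformly.

By the Arzel\`a--Ascoli theorem, applied to the $\varrho'$-curves, each $\Omega_j$ is a $\varrho'$-John domain. Its boundary lies in the limit of the curves $\partial\Omega^k_j$. Lower semicontinuity of length and Fatou's lemma give \eqref{eq:main}.

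Finally, every rectifiable Jordan domain $G$ satisfies $|\{0<d_G<\eta\}|\le C\eta\Hm^1(\partial G)$. The sets $\{d_{\Omega^k_j}\ge\eta\}$ thus have total measure at least $|\Omega^k|-C\eta L$. They are empty for $j>|\Omega|/\eta^2$, and they lie in $\Omega_j$ for large $k$. Letting $k\to\infty$ and then $\eta\to0$, we see that $(\Omega_j)$ is a partition.
\end{proof}

\section{Gromov hyperbolic domains}\label{sec:high}

Let $\Omega$ be as in Theorem \ref{th:high}. In this section $c$ and $C$ depend only on $n$ and $\delta$. We use the following two properties, see \cite[Section 7]{BHK} and \cite[Theorem 0.1]{BB}. If $\gamma_0$ is a quasihyperbolic geodesic and $\gamma$ is any curve in $\Omega$ with the same endpoints, then
\begin{equation}\label{eq:GH}
\operatorname{length}(\gamma_0)\le C\operatorname{length}(\gamma),\qquad\dist(z,\gamma)\le Cd_\Omega(z)\ \text{ for all }z\in\gamma_0.
\end{equation}

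\subsection{The graph of Whitney cubes}
Take a Whitney decomposition of $\Omega$ into closed dyadic cubes $Q$ with centers $x_Q$ and side lengths $\ell(Q)$. Two cubes are joined by an edge if they meet in an $(n-1)$-dimensional set. This graph is connected and has bounded degree, and adjacent side lengths differ by a factor of at most $4$.

We give the edge $\{Q,Q'\}$ the weight $\Hm^{n-1}(Q\cap Q')$, which is comparable to $\ell(Q)^{n-1}$. We write $\omega(\cdot)$ for the total weight of a set of edges. For a set $E$ of cubes, $\partial E$ is the set of edges with exactly one endpoint in $E$.

The graph distance $|Q-Q'|$ is quasi-isometric to the quasihyperbolic distance of the centers, with constants depending only on $n$. So the graph is Gromov hyperbolic, and its geodesics stay at bounded distance from quasihyperbolic geodesics (see \cite[Chapter III.H.1]{BH}).

Fix a root cube and let the \emph{height} $h(Q)$ be the distance from it. Assign to every other cube a neighbor of smaller height, its \emph{predecessor}. For $t\le h(Q)$ let $Q^t$ be the iterated predecessor of height $t$. Whenever we write $Q^t$, it is understood that $h(Q)\ge t$. Comparing geodesic triangles with tripods, we find an integer $\kappa=\kappa(n,\delta)\ge1$ such that:
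\begin{itemize}
\item[(H1)] $|A^t-B^t|\le\kappa$ if $|A-B|\le1$ or if $t\le h(A)-|A-B|$.
\item[(H2)] If $h(B)<t$ or $|A^t-B^t|>\kappa$, then $A^t$ is within distance $\kappa$ of a geodesic from $A$ to $B$.
\end{itemize}

\begin{lemma}\label{lem:E}
For every cube $Z$, of height $t$, there is a set $E_Z$ of cubes with
\[
\{Q:Q^t=Z\}\subset E_Z\subset\{Q:|Q^t-Z|\le\kappa\},\qquad\omega(\partial E_Z)\le C\ell(Z)^{n-1}.
\]
\end{lemma}

\begin{proof}
Denote the two outer sets by $E^-\subset E^+$, and let $A\in E^-$, $B\notin E^+$. By (H2), the quasihyperbolic geodesic from $x_A$ to $x_B$ contains a point $z$ with $|z-x_Z|\le C\ell(Z)$ and $c\ell(Z)\le d_\Omega(z)\le C\ell(Z)$. Since $A\ne B$, its length is at least $c\ell(Z)$. By \eqref{eq:GH}, every curve from $x_A$ to $x_B$ in $\Omega$ has length at least $c\ell(Z)$ inside a fixed ball $B(x_Z,C\ell(Z))$.

Let $\mathcal N$ be the set of cubes meeting this ball, so that $\sum_{Q\in\mathcal N}\ell(Q)^n\le C\ell(Z)^n$. Give the edge $\{Q,Q'\}$ the length $\ell(Q)+\ell(Q')$ if it has an endpoint in $\mathcal N$, and length zero otherwise. Let $u$ be the resulting distance from $E^-$. A chain of cubes yields a curve through their centers and the midpoints of their common faces. Hence $u\ge c\ell(Z)$ outside $E^+$. Moreover,
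\[
\int_0^\infty\omega(\partial\{u\le s\})\,ds\le C\sum_{Q\in\mathcal N}\ell(Q)^n\le C\ell(Z)^n.
\]
We take $E_Z=\{u\le s\}$ for a suitable $s\in(0,c\ell(Z))$.
\end{proof}

At heights much larger than that of $Z$, the boundary can be made small.

\begin{lemma}\label{lem:F}
Let $N\ge2\kappa$ be an integer. For every cube $Z$, of height $t$, there is a set $F_Z$ with
\[
\{Q:h(Q)\ge t+N,\ Q^t=Z\}\subset F_Z\subset\{Q:|Q^t-Z|\le2\kappa\}
\]
such that the edges of $\partial F_Z$ with both endpoints of height at least $t+N$ have total weight at most $CN^{-1}\ell(Z)^{n-1}$.
\end{lemma}

\begin{proof}
By averaging, there is an integer $s\in[t+\kappa,t+N]$ such that the set $I$ of edges of $\partial E_Z$ with both heights in $[s-2\kappa,s+2\kappa]$ satisfies $\omega(I)\le CN^{-1}\ell(Z)^{n-1}$. Let $F_Z$ be the union of the sets $E_Y$ over all $Y\in E_Z$ of height $s$.

The first inclusion is clear. If $Q\in E_Y$ for such a $Y$, then $|Q^s-Y|\le\kappa$. By (H1) we get $|Q^t-Y^t|\le\kappa$, which gives the second inclusion.

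Let $\{Q,Q'\}$ be one of the edges in question, with $Q\in E_Y$ and $Q'\notin F_Z$. Then $(Q')^s\notin E_Z$, and $|Y-(Q')^s|\le2\kappa$ by (H1). So $Y$ lies within distance $2\kappa$ of an edge of $I$. The sum of $\omega(\partial E_Y)\le C\ell(Y)^{n-1}$ over all such $Y$ is at most $C\omega(I)$.
\end{proof}

\subsection{A spanning tree with small boundaries}
The sets $F_Z$ may overlap and need not be connected. We now use them to build a tree.

\begin{theorem}\label{th:tree}
The graph has a rooted spanning tree such that, for every cube $Q_*$, the set $S(Q_*)$ consisting of $Q_*$ and its descendants satisfies $\omega(\partial S(Q_*))\le C\ell(Q_*)^{n-1}$.
\end{theorem}

\begin{proof}
The integer $N$ of Lemma \ref{lem:F} will be fixed at the end. Constants depending on it are denoted by $C_N$.

\step{Step 1: Construction}
Let $t_j=j(N+3\kappa)$ for $j\ge0$, and define the \emph{shells} $\mathcal S_j=\{t_j-3\kappa\le h\le t_j\}$ for $j\ge1$. From the graph induced on $\mathcal S_{j+1}$, delete all edges which belong to $\partial F_Z$ for some $Z$ of height $t_j$. We call the remaining components \emph{clusters}. The cluster of $Q\in\mathcal S_{j+1}$ lies in $F_Z$ for $Z=Q^{t_j}$. Hence
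\begin{equation}\label{eq:cluster}
|Q^{t_j}-(Q')^{t_j}|\le2\kappa\qquad\text{for }Q,Q'\text{ in the same cluster of }\mathcal S_{j+1}.
\end{equation}
In particular, a cluster has at most $C_N$ cubes.

In each cluster choose a spanning tree rooted at a cube of least height. For these roots, and for all cubes outside the shells, let the parent be the predecessor. This defines a rooted spanning tree of the whole graph, since on leaving a cluster one moves to a height smaller than all heights in it.

\step{Step 2: Location of the boundary edges}
Fix $Q_*$ and put $S=S(Q_*)$. Let $j_0\ge1$ be the least index with $t_{j_0}-3\kappa>h(Q_*)$. For $j\ge j_0$ let $I_j$ be the set of edges of $\partial S$ with both endpoints in $\mathcal S_j$. We claim that, for $j\ge j_0$,
\begin{equation}\label{eq:near}
\{Q,Q'\}\in\partial S,\quad h(Q),h(Q')\in[t_j,t_{j+1}]\quad\Longrightarrow\quad\dist(Q^{t_j},I_j)\le C,
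\end{equation}
where the distance is taken in the graph and $C$ is independent of $N$.

Follow the tree from $Q$ and from $Q'$ towards the root until the height $t_j$ is first reached. Exactly one of the two cubes so obtained lies in $S$. Each of the two paths passes through at most $3\kappa+1$ clusters, and the iterated predecessor of height $t_j$ changes only inside clusters. By \eqref{eq:cluster} and (H1), the two cubes are therefore connected by a sequence of at most $C$ cubes of height $t_j$, which contains $Q^{t_j}$ and has steps of length at most $2\kappa$.

Two consecutive cubes of this sequence are joined within $\mathcal S_j$ by a path of length at most $5\kappa$. Indeed, their predecessors of height $t_j-2\kappa$ have distance at most $\kappa$ by (H1). One of these paths contains an edge of $I_j$, which proves \eqref{eq:near}.

\step{Step 3: Summation}
By \eqref{eq:near}, the edges of $\partial S$ with both heights in $[t_j,t_{j+1}]$ have total weight at most $C_N\omega(I_j)$.

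For $j\ge j_0$, each cluster of $\mathcal S_{j+1}$ is contained in $S$ or disjoint from it. Thus every edge of $I_{j+1}$ was deleted in Step 1, and so belongs to some $\partial F_Z$ with $h(Z)=t_j$. By \eqref{eq:near} and Lemma \ref{lem:F}, this $Z$ is within distance $C$ of $I_j$. Summing the estimate of Lemma \ref{lem:F} over all such $Z$, we obtain
\[
\omega(I_{j+1})\le CN^{-1}\omega(I_j).
\]
We fix $N=N(n,\delta)$ so that $CN^{-1}\le\frac12$.

Finally, a cube of $S$ of height at most $t_{j_0}$ is joined to $Q_*$ in the tree through at most $C_N$ clusters and single cubes. So it has distance at most $C_N$ from $Q_*$. The edges of $\partial S$ with both heights at most $t_{j_0}$, which include $I_{j_0}$, therefore have total weight at most $C_N\ell(Q_*)^{n-1}$. Summing the geometric series completes the proof.
\end{proof}

\subsection{Proof of the result in higher dimensions}

\begin{proof}[Proof of Theorem \ref{th:high}]
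We use the tree of Theorem \ref{th:tree} and a large parameter $\Lambda$.

\step{Step 1: Marking}
Consider first only the first $k$ generations of the tree. Starting from the last of them, define
\[
T(Q)=\ell(Q)+\max\{T(Q'):Q'\text{ is an unmarked child of }Q\},
\]
with $\max\emptyset=0$, and mark $Q$ if $T(Q)>\Lambda\ell(Q)$. Then
\begin{equation}\label{eq:T}
T(Q)\le5\Lambda\ell(Q)\qquad\text{for all these }Q.
\end{equation}
For a marked cube $Q$, let $Q=Q_1,Q_2,\dots$ be a chain of successive children realizing the maxima. The chains of different marked cubes are disjoint. The cubes with $T(Q_i)\ge T(Q)/2$ satisfy $\ell(Q_i)\ge\ell(Q)/2$, and their side lengths add up to at least $\Lambda\ell(Q)/2$.

Let $\mu$ and $X$ be the sums of $\ell(\cdot)^{n-1}$ over the marked cubes and over the cubes of all chains, respectively. Both are finite, and we have shown
\begin{equation}\label{eq:mu}
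\mu\le2^{n-1}X/\Lambda.
\end{equation}

\step{Step 2: A packing estimate}
Let $J\in\mathbb N$. We select the marked cubes, and also all cubes whose position in their chain lies in a fixed residue class modulo $J$. For a suitable class, the sum of $\ell(\cdot)^{n-1}$ over the selected cubes is at most $\mu+X/J$. The chains split into blocks of at most $J$ cubes, each starting at a selected cube.

For a selected $Q$, let $V_Q$ be the union of the cubes whose path to the root first meets a selected cube at $Q$. The sets $V_Q$ are disjoint up to null sets, and $V_Q$ contains the block of $Q$. By Theorem \ref{th:tree}, the union of their boundaries has measure at most $\Hm^{n-1}(\partial\Omega)+C(\mu+X/J)$. A point lies in the reduced boundary of at most two of them, since a set has density $\frac12$ at such a point. H\"older's inequality on each block and the isoperimetric inequality give
\[
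J^{-1/n}X\le\sum\nolimits_Q|V_Q|^{(n-1)/n}\le C\big(\Hm^{n-1}(\partial\Omega)+\mu+X/J\big).
\]
Since $n\ge2$, we can fix $J=J(n,\delta)$ so that the last term is absorbed on the left. For $\Lambda\ge C$ the term $\mu$ is absorbed as well, by \eqref{eq:mu}. Hence $X\le C\Hm^{n-1}(\partial\Omega)$ and
\begin{equation}\label{eq:pack}
\mu\le C\Lambda^{-1}\Hm^{n-1}(\partial\Omega).
\end{equation}

\step{Step 3: The partition}
Let $k\to\infty$ along a subsequence for which the marking of every cube is eventually constant. The limit marking satisfies \eqref{eq:pack} by Fatou's lemma. Delete from the tree the edge from each marked cube to its parent. For each remaining component, let $\Omega_j$ be the interior of the union of its cubes. An edge between different components lies in $\partial S(Q)$ for some marked $Q$. Thus
\[
\sum\nolimits_j\Hm^{n-1}(\partial\Omega_j\cap\Omega)\le C\Lambda^{-1}\Hm^{n-1}(\partial\Omega).
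\]

Join $x\in\Omega_j$ to the center of a cube of the component containing it. Then follow the tree, through centers and midpoints of common faces, to the center of the cube of the component nearest to the root. On the first segment $d_{\Omega_j}$ is at least $c$ times the length covered. Later, in a cube $Q$, we have $d_{\Omega_j}\ge c\ell(Q)$. The length covered is then at most $C\Lambda\ell(Q)$, by \eqref{eq:T} applied for large $k$. So $\Omega_j$ is a $(c/\Lambda)$-John domain, and the choice $\Lambda=C/\theta$ gives \eqref{eq:high}.

Finally, let $\partial\Omega$ be Lipschitz. At each point of $\partial\Omega_j\cap\partial\Omega$, both the John domain $\Omega_j$ and $\R^n\setminus\Omega$ have positive lower density. By Federer's theorem \cite[Theorem 3.61]{AFP}, $\Omega_j$ has density $\frac12$ at $\Hm^{n-1}$-almost every such point. This cannot happen for two pieces at the same point of $\partial\Omega$. Hence $\sum_j\Hm^{n-1}(\partial\Omega_j\cap\partial\Omega)\le\Hm^{n-1}(\partial\Omega)$, which proves the last assertion.
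\end{proof}

\end{document}
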